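\documentclass[amsmath,amssymb,aps,prb,onecolumn]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Pe}{\mathcal{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Hidden gliders and the ergodicity of dual unitary quantum circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how long the shortest conserved density (glider) of a dual unitary brickwork circuit can be. Borsi and Pozsgay
found numerically that it can span three or five sites, and they stated that circuits of perfect tensors have no gliders.
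We prove that the length is unbounded, even for perfect tensors. For every $k\ge2$ we construct a perfect permutation
gate whose first glider involves exactly $k$ light rays, while all blocks of $\alpha\times\alpha$ gates with $\alpha<k$
are again perfect tensors. We count its gliders at every range, and we show that its local dimension is optimal among
linear maps over the given field. For Clifford gates the range of the first glider is at most logarithmic in the local
dimension $N$. In contrast, we construct non-linear gates for which it is $(N+8)/12$. Finally we consider a single
direction of propagation. There the range can reach $\exp[(1+o(1))\sqrt{N\ln N}]$, and for $N=13$ it is undecidable
whether the one-site gliders generate all the others.
\end{abstract}

\maketitle

\section{Introduction}

The late time behaviour of an isolated many body system is governed to a large extent by its local conservation laws. In
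practice one looks for them among operators on a few sites, and a negative outcome is taken as evidence of chaos. For
certain nearest neighbour Hamiltonians this practice is backed by a theorem: under suitable structural assumptions a
three-site test also excludes the longer charges \cite{hokkyo}. It is natural to ask how far one has to look in a
quantum circuit.

The question takes a sharp form for dual unitary (DU) circuits \cite{bkp,review}. Their conserved densities are built
from gliders, which are operators that move with the speed of light and do not spread \cite{opent,holden}. The gliders
living on $\alpha$ neighbouring light rays occupy at most $2\alpha-1$ sites, and they are eigenvectors of a finite
transfer matrix \cite{gl,BP}. We call $\alpha$ the range, and we write $k(U)$ for the smallest range at which the gate $U$
has a glider. The customary ergodic hierarchy \cite{bkp,bernoulli} uses $\alpha=1$ only, and so do the recent mixing
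criteria for qutrits \cite{qutrit} and the transport phases of two-qudit Clifford gates \cite{pahari}.

Borsi and Pozsgay showed that $\alpha=1$ is not enough \cite{BP}. In a computer search of the permutation gates with
local dimension $N=3$ they found models with $k(U)=2$ and $k(U)=3$. They left open the mechanism behind these models, and
they asked whether the effect survives beyond permutation maps. Multi-site gliders have also been obtained from
Yang-Baxter maps \cite{gombor}, from fermions \cite{holden} and in Hadamard lattices \cite{hadamard}, and there is a
polynomial formalism for the gliders of Clifford automata \cite{gutschow,sommers}. However, we know of no earlier example
with $3<k(U)<\infty$.

Perfect tensors sit at the top of the ergodic hierarchy, because their one-site correlations vanish after a single step
\cite{bernoulli}. It was stated in \cite{BP} that this extends to all ranges, so that such circuits have no local
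charges. This extension is not correct. A counterexample of range two is already implicit in the literature: Yang-Baxter
maps have three-site gliders \cite{gombor}, and the involutive Latin solutions of \cite{latin} are perfect. We therefore
claim no novelty for $k(U)=2$. The Yang-Baxter mechanism stops at this value.

Our tools come from several parts of mathematics. A DU permutation gate is the same object as a bireversible automaton
\cite{glasner}, and the linear ones were analyzed with rational power series in \cite{skipper}. We also use the standard
notions of controllability, observability and pole-zero cancellation from linear systems theory \cite{kailath}.

After the preparations of Section \ref{sec:du} we establish three results.
\begin{enumerate}
\item For every $k\ge2$ and every prime power $q\ge4$ there is a perfect permutation gate with $N=q^{2k-2}$ and
  $k(U)=k$. This remains true after dressing with arbitrary phases (Section \ref{sec:perfect}). These gates saturate a
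  general bound for linear maps, which is proven in Appendix \ref{sec:app} together with a bound for Clifford gates.
\item For every $m$ not divisible by 3 there is a DU gate with $N=12m+4$ and $k(U)=m+1$. This range is exponentially
  larger than what Clifford gates allow (Section \ref{sec:nonlin}).
\item The range of the first right moving glider can exceed every power of $N$. At the fixed dimension $N=13$ no
  algorithm decides whether all right moving gliders are generated by the one-site ones (Section \ref{sec:contr}).
\end{enumerate}
All derivations are analytic.

\section{Dual unitary circuits}
\label{sec:du}

Let $U$ be the two-site gate of a homogeneous brickwork circuit, and let $\Pe$ be the SWAP gate. We work with $V=\Pe U$,
whose first tensor factor follows a right moving light ray and whose second factor follows a left moving one. We refer to
these qudits as the right mover and the left mover. In the matrix elements $\bra{y',a'}V\ket{y,a}$ the letter $y$ belongs
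to the right mover. The gate is DU if these numbers also form a unitary matrix from $(y,a')$ to $(y',a)$. A DU gate is
perfect if the same holds from $(y,y')$ to $(a,a')$.

\subsection{Gliders and transfer matrices}

A left mover $A$ crossing the right movers $1,\dots,\alpha$ in this order is described by
$T_\alpha=V_{\alpha A}\cdots V_{1A}$. Operators on the right movers propagate along the light cone with the map
\begin{equation}
  t^+_\alpha(O)=\frac1N\Tr_A\big[T_\alpha^\dagger(O\otimes1)T_\alpha\big].
\end{equation}
The map $t^-_\alpha$ is obtained by exchanging the two factors of $V$. Up to conventions these are the transfer matrices
of \cite{gl,BP}. Each is a unitary conjugation followed by an orthogonal projection. Hence $O$ is an eigenoperator with an
eigenvalue $|\Lambda|=1$ precisely if
\begin{equation}
  \label{glider}
  T_\alpha^\dagger(O\otimes1)T_\alpha=\Lambda\,O\otimes1 .
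\end{equation}
A right moving glider of range $\alpha$ is a solution of \eqref{glider} which is not a multiple of the identity. Let
$g^\pm_\alpha$ be the number of unimodular eigenvalues of $t^\pm_\alpha$, with the identity left out. The sum
$g^+_\alpha+g^-_\alpha$ is the quantity tabulated in \cite{BP}. We set
\begin{equation}
  k(U)=\min\{\alpha:\ g^+_\alpha+g^-_\alpha>0\},
\end{equation}
with $k(U)=\infty$ if there are no gliders.

We also need the diamond of $\alpha^2$ gates in which $\alpha$ right movers cross $\alpha$ left movers. It is a DU gate of
local dimension $N^\alpha$, being a diagonal composition in the sense of \cite{BP}. Its one-site maps are
$(t^\pm_\alpha)^\alpha$. The one-site maps of a perfect gate annihilate the traceless operators \cite{bernoulli}.
Therefore, if the diamond is perfect, all connected light cone correlations of range $\alpha$ are exactly zero after
$\alpha$ steps.

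\subsection{Permutation gates with phases}

Suppose that $V\ket{y,a}=e^{i\varphi(y,a)}\ket{y',a'}$, where $(y,a)\mapsto(y',a')$ is a bijection. Dual unitarity means
that $y\mapsto y'$ is bijective for each $a$, and that $a\mapsto a'$ is bijective for each $y$. Neither this property nor
perfectness depends on the phases.

For a configuration $\bx$ of $\alpha$ right movers we write
$T_\alpha\ket{\bx,a}=e^{i\Phi_a(\bx)}\ket{\gamma_a\bx,o_a(\bx)}$. Here $\Phi_a(\bx)$ is the sum of the $\alpha$ phases,
$o_a(\bx)$ is the outgoing left mover, and $\gamma_a$ is a permutation of the configurations by dual unitarity. The
matrix element of \eqref{glider} between $\bra{\bx,a}$ and $\ket{\bu,a}$ reads
\begin{equation}
  \label{elements}
  \Lambda\,O_{\bx,\bu}=e^{i\Phi_a(\bu)-i\Phi_a(\bx)}\,\delta_{o_a(\bx),o_a(\bu)}\,O_{\gamma_a\bx,\gamma_a\bu}.
\end{equation}
A non-constant complex function of $\bx$ which is invariant under every $\gamma_a$ gives a diagonal solution of
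\eqref{glider} with $\Lambda=1$, whatever the phases are.

\subsection{Linear maps}
\label{sec:lin}

Now let the local states be the vectors of $\F_q^n$, let the phases vanish, and let
\begin{equation}
  \label{M}
  \begin{pmatrix}y'\\a'\end{pmatrix}=M\begin{pmatrix}y\\a\end{pmatrix},\qquad
  M=\begin{pmatrix}A&B\\C&D\end{pmatrix},
\end{equation}
with $M$ invertible. The gate is DU if $A$ and $D$ are invertible, and perfect if all four blocks are. The row $T_\alpha$
is again linear, $(\bx,a)\mapsto(\sA\bx+\sB a,\ \sC\bx+\sD a)$. The matrix $\sA$ is block triangular with $A$ on the
diagonal, so it is invertible and has finite order.

Fix a non-trivial additive character $\chi$ of $\F_q$. The operators $X(\kappa)\ket\bx=\ket{\bx+\kappa}$ and
$Z(\xi)\ket\bx=\chi(\xi\cdot\bx)\ket\bx$ give the Weyl basis $X(\kappa)Z(\xi)$. Conjugation by $T_\alpha$ maps a Weyl
operator to a Weyl operator, and the partial trace removes the result unless it is trivial on the left mover. Thus
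\begin{equation}
  t^+_\alpha\big(X(\kappa)Z(\xi)\big)=
  \begin{cases}
    X(\sA^{-1}\kappa)Z(\sA^T\xi)&\text{if }\sC\sA^{-1}\kappa=0\text{ and }\sB^T\xi=0,\\
    0&\text{otherwise.}
  \end{cases}
\end{equation}
A basis element either lies on a cycle of this map, or it is annihilated after finitely many steps. The first case occurs
precisely for $\kappa\in K$ and $\xi\in\tilde K$, where
\begin{equation}
  K=\bigcap_{s\ge0}\ker\,\sC\sA^s,\qquad \tilde K=\bigcap_{s\ge0}\ker\,(\sA^s\sB)^T .
\end{equation}
It follows that
\begin{equation}
  \label{count}
  g^+_\alpha=q^{\dim K+\dim\tilde K}-1 .
\end{equation}
In the language of systems theory, the gliders are the modes which the left movers cannot observe ($K$) or cannot control
($\tilde K$).

The dimensions are easy to find if $\sB$ is a single column and $\sC$ a single row. The codimension of $\tilde K$ is the
smallest degree of a non-zero polynomial $f$ with $f(\sA)\sB=0$. This equation holds if and only if
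$f(\lambda)(\lambda-\sA)^{-1}\sB$ is polynomial in $\lambda$. So the codimension of $\tilde K$ is the degree of the least
common denominator of the entries of $(\lambda-\sA)^{-1}\sB$. The same rule applied to $\sC(\lambda-\sA)^{-1}$ gives the
codimension of $K$.

\section{Ergodicity of circuits with perfect maps}
\label{sec:perfect}

\subsection{$N=4$}

We begin with an example that can be checked by hand. Let $\F_4=\{0,1,\omega,\omega^2\}$ with $\omega^2=\omega+1$, and put
\begin{equation}
  y'=\omega y+a,\qquad a'=(y+a)^2 .
\end{equation}
This is a perfect linear map followed by a one-site permutation, so it is perfect. For two right movers we have
$y_1'=\omega y_1+a$ and $y_2'=\omega y_2+(y_1+a)^2$. Squaring is additive and $x^4=x$, hence
\begin{equation}
  y_1'+(y_2')^2=\omega^2\,(y_1+y_2^2).
\end{equation}
The projector onto the configurations with $y_1=y_2^2$ is therefore a glider.

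\subsection{Gliders of arbitrary range}

Let $k\ge2$, and put $r=k-1$ and $n=2r$. Choose two different elements $v,w\in\F_q\setminus\{0,1\}$, which is possible for
$q\ge4$. For $i\in\Z_n$ define
\begin{equation}
  (\pi_i,\zeta_i)=
  \begin{cases}
    (1,v)&i=0,\\
    (w,1)&i=r,\\
    (w,v)&\text{otherwise.}
  \end{cases}
\end{equation}
The gate acts on the components of $y,a\in\F_q^n$ as
\begin{equation}
  \label{gate1}
  y'^{(i)}=\pi_i\,y^{(i)}+a^{(i)},\qquad a'^{(i+1)}=(\pi_i-\zeta_i)\,y^{(i)}+a^{(i)} .
\end{equation}
For each $i$ the four coefficients are non-zero, and so is their determinant $\zeta_i$. The gate is thus a product of $n$
perfect maps, followed by a cyclic shift of the components of the left mover. In particular it is perfect.

Because of the shift, the component of the left mover which meets $y^{(i)}$ at the first site meets $y^{(i+j-1)}$ at site
$j$. The row $T_\alpha$ splits into $n$ independent tracks, one for each $i$. Let $x_1,\dots,x_\alpha$ be the variables of
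one track, and let us relabel its parameters by the position $j$. Then
\begin{equation}
  \label{track}
  x_j'=\pi_jx_j+b_{j-1},\qquad b_j=(\pi_j-\zeta_j)x_j+b_{j-1},
\end{equation}
where $b_0$ is the input and $b_\alpha$ is the output. Solving this triangular system gives
\begin{equation}
  \label{transfer}
  \big[(\lambda-\sA)^{-1}\sB\big]_j=\frac1{\lambda-\pi_j}\prod_{l<j}\frac{\lambda-\zeta_l}{\lambda-\pi_l},\qquad
  \big[\sC(\lambda-\sA)^{-1}\big]_j=\frac{\pi_j-\zeta_j}{\lambda-\pi_j}\prod_{l>j}\frac{\lambda-\zeta_l}{\lambda-\pi_l}.
\end{equation}
We call $j$ a pole site if $\pi_j=1$, and a zero site if $\zeta_j=1$. Along a track the two types alternate, at distance
$r$ from each other.

Consider the first vector in \eqref{transfer}. The factors $\lambda-w$ never cancel, and all of them occur in the last
entry. The order of the pole at $\lambda=1$ in entry $j$ is the number of pole sites up to $j$, minus the number of zero
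sites before $j$. By alternation this is at most one. It equals one for some $j$ precisely if the track has a pole site
among its first $r$ positions. The degree of the least common denominator therefore falls short of $\alpha$ by the number
of pole sites with $j>r$. This is the contribution of the track to $\dim\tilde K$.

The same argument applies to the second vector, read from the other end. The contribution to $\dim K$ is the number of
pole sites with $j\le\alpha-r$. Every position $j$ is a pole site in exactly one track, so summation over the tracks
yields
\begin{equation}
  \label{dims}
  \dim K=\dim\tilde K=\max(\alpha-r,0).
\end{equation}

For $\alpha\le r$ we can say more. The off-diagonal blocks of the diamond are the matrix with the block columns $\sA^s\sB$
and the matrix with the block rows $\sC\sA^s$, where $0\le s<\alpha$. On each track these are square matrices of size
$\alpha$. They are invertible by \eqref{dims} and the Cayley-Hamilton theorem, so the diamond is perfect.

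Let us also write down a glider of range $k$. Take the track which has a zero site at $j=1$ and a pole site at $j=k$. With
$\sigma=(w-v)/(1-v)$ and $\rho=(1-w)/(1-v)$ the equations \eqref{track} imply
\begin{equation}
  x_1'-x_1=b_1,\qquad \sigma(x_j'-x_j)=b_{j-1}-\rho\,b_j\quad(1<j<k),\qquad x_k'-x_k=b_{k-1}.
\end{equation}
These relations telescope, and we find the conserved quantity
\begin{equation}
  \label{Q1}
  Q=x_1-\sigma\sum_{j=2}^{k-1}\rho^{j-2}x_j-\rho^{k-2}x_k .
\end{equation}
The projector onto $Q=0$ is a diagonal glider, so it survives any dressing with phases. The perfectness of the diamonds
survives as well.

It remains to treat the left movers. By Appendix \ref{sec:app}, a left moving glider of any range exists only if
\begin{equation}
  \label{Delta}
  \Delta(\lambda,\mu)=\det\begin{pmatrix}A-\lambda&B\\C&D-\mu\end{pmatrix}
\end{equation}
vanishes identically in $\lambda$ for some $\mu$ in the algebraic closure of $\F_q$. For our gate the matrix
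$D+C(\lambda-A)^{-1}B$ is a cyclic shift with the weights $(\lambda-\zeta_i)/(\lambda-\pi_i)$. The Schur complement
formula gives
\begin{equation}
  \Delta(\lambda,\mu)=\pm(\lambda-1)\big[\mu^n(\lambda-w)^{n-1}-(\lambda-v)^{n-1}\big].
\end{equation}
Since $v\ne w$ and $n\ge2$, there is no such $\mu$. Together with \eqref{count} and \eqref{dims} this proves the following.

\begin{prop}
  \label{p:perfect}
  For every $k\ge2$ and every prime power $q\ge4$, the map \eqref{gate1} is a perfect permutation gate with $N=q^{2k-2}$.
  For $\alpha<k$ its $\alpha\times\alpha$ diamond is perfect, so that $(t^\pm_\alpha)^\alpha$ annihilates all traceless
  operators. For $\alpha\ge k$ it has
  \[
    g^+_\alpha=q^{2(\alpha-k+1)}-1,\qquad g^-_\alpha=0 .
  \]
  The statement on the diamonds and the equality $k(U)=k$ hold for every choice of the $N^2$ phases $\varphi(y,a)$.
\end{prop}

The last sentence answers a question of \cite{BP}: there are continuous families of quantum gates whose gliders are all
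multi-site operators.

\subsection{Optimality}

We show in Appendix \ref{sec:app} that a linear DU map on $\F_q^n$ either has no gliders or has $k(U)\le n/2+1$. The gates
\eqref{gate1} have $n=2k-2$, so their dimension cannot be lowered within the linear maps over $\F_q$, even if perfectness
is given up. The corresponding bound for Clifford gates on $n$ qudits of prime dimension per site is $n+1$. A finite range
above $\log_2N+1$ therefore requires a different kind of gate.

\section{Ergodicity of circuits with non-linear maps}
\label{sec:nonlin}

The glider \eqref{Q1} is long because a local conservation law is handed from one component of the left mover to the
next. Storing all components makes $N$ exponentially large in $k$. We now keep the conservation law, but we allow only one
component to be non-zero at a time.

\subsection{The gate}

Let $m\ge1$ be an integer not divisible by 3. Let $e_s$, $s\in\Z_m$, be the standard basis of $\F_4^m$, and let
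$Se_s=e_{s+1}$. We write $y^{(s)}$ for the component of $y$ along $e_s$. The union $Y$ of the coordinate axes $\F_4e_s$
has $3m+1$ elements. For $y,a\in Y$ we define
\begin{equation}
  \label{hat}
  (\hat y,\hat a)=
  \begin{cases}
    (\omega^2y+\omega a,\ \omega y+\omega^2a)&\text{if $y$ and $a$ lie on a common axis,}\\
    (y,a)&\text{otherwise.}
  \end{cases}
\end{equation}
The zero vector lies on every axis. In both cases we have
\begin{equation}
  \label{law}
  \hat y+\hat a=y+a .
\end{equation}

The linear map in \eqref{hat} has determinant 1, and it preserves each plane $\F_4e_s\times\F_4e_s$. Two such planes meet
only in the origin, so \eqref{hat} is a bijection of $Y^2$. For fixed $a\ne0$ the map $y\mapsto\hat y$ permutes the axis of
$a$ and fixes the rest of $Y$. For $a=0$ it is multiplication by $\omega^2$. The same holds with $y$ and $a$ exchanged, so
\eqref{hat} is dual unitary.

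The local states of our gate are the elements of $Y\times\F_4$, thus $N=12m+4$. A right mover $(y,z)$ and a left mover
$(a,c)$ scatter as
\begin{equation}
  \label{gate2}
  (y',z')=\big(\hat y,\ z+a^{(0)}\big),\qquad (a',c')=\big(S\hat a,\ c+y^{(0)}\big).
\end{equation}
The counters $z$ and $c$ are only translated by functions of $y$ and $a$, so this is again a DU permutation. Finally we
attach a phase $e^{i\theta}$ to the single input $y=z=a=c=0$, with $\theta/\pi$ irrational. All other phases are 1.

\subsection{A glider of range $m+1$}

Let $a_0\in Y$ be the value carried by the incoming left mover, and let $a_j$ be its value after site $j$. Signs play no
role in characteristic 2, and \eqref{law} gives $y_j'+y_j=a_{j-1}+S^{-1}a_j$. We take the component along $e_{j-1}$ and
sum over $j=1,\dots,m$. The right hand side telescopes to $a_0^{(0)}+a_m^{(0)}$. These two terms are the increments of
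$z_1$ and $z_{m+1}$. Hence
\begin{equation}
  Q=z_1+z_{m+1}+\sum_{j=1}^m y_j^{(j-1)}
\end{equation}
is conserved, and $k(U)\le m+1$.

\subsection{Classical orbits at shorter range}

Next we show that for $\alpha\le m$ the permutations $\gamma$ of Section \ref{sec:du} generate a transitive group, for
both directions of propagation. It is enough to bring every configuration to zero.

Whenever all collisions fall under the first case of \eqref{hat}, the coordinates along the relevant axes obey
\begin{equation}
  \label{cascade}
  x_j(t+1)=\omega^2x_j(t)+\omega\,b_{j-1}(t),\qquad b_j(t)=\omega\,x_j(t)+\omega^2b_{j-1}(t).
\end{equation}
Here $x_j$ belongs to the $j$-th member of the row, and $b_j(t)$ belongs to the particle which crosses the row in step
$t$. We need two properties of \eqref{cascade}.

(a) \emph{Every state can be steered to zero.} The $j$-th entry of $(\lambda-\sA)^{-1}\sB$ is a non-zero multiple of
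$(\lambda-\omega)^{j-1}/(\lambda-\omega^2)^j$. By Section \ref{sec:lin} the vectors $\sA^s\sB$ with $s<\alpha$ span
$\F_4^\alpha$. So $\alpha$ suitable inputs lead from any state to any other.

(b) \emph{There are many loops at zero.} Start from $x_j(0)=0$, and introduce the generating functions
$b_j[\tau]=\sum_tb_j(t)\tau^t$ and $x_j[\tau]$. With $f_1=\omega^2+\tau$ and $f_2=1+\omega^2\tau$, the equations become
$f_2x_j=\omega\tau\,b_{j-1}$ and $f_2b_j=f_1b_{j-1}$. For any polynomial $h$ the input $b_0=f_2^\alpha h$ gives
\begin{equation}
  \label{loops}
  b_j[\tau]=f_1^jf_2^{\alpha-j}h,\qquad x_j[\tau]=\omega\tau f_1^{j-1}f_2^{\alpha-j}h .
\end{equation}
These are polynomials, so the row returns to zero after finitely many steps.

Consider first a row of right movers. Suppose that $y_j\in\F_4e_{s+j-1}$ for all $j$, and that the left movers enter on
the axis $\F_4e_s$. The shift $S$ then keeps the colliding pairs on a common axis, and \eqref{cascade} applies.

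If $y_1=\dots=y_{j-1}=0$, the first $j$ sites have this form for some $s$. They are not influenced by the later sites, so
by (a) we can also achieve $y_j=0$. By induction we make all $y_j$ zero. Now we run a loop \eqref{loops} with a given $s$.
It changes $z_j$ only if $s+j-1\equiv0\pmod m$. In that case the increment is $\sum_tb_{j-1}(t)=\omega^\alpha h(1)$,
because $f_1(1)=f_2(1)=\omega$. For $\alpha\le m$ we can thus change each $z_j$ separately by any amount, which proves
transitivity.

Consider next a row of left movers $(a_j,c_j)$, crossed by one right mover in each step. Now it is the row that is shifted
by $S$ in every step. If all $a_j$ start on $\F_4e_s$, we send in the right mover of step $t$ on the axis $\F_4e_{s+t}$.
Then \eqref{cascade} applies again, since \eqref{hat} is symmetric. As before, (a) lets us make all $a_j$ zero.

A loop \eqref{loops} with $s=0$ changes $c_j$ by the sum of $b_{j-1}(t)$ over $t\equiv0\pmod m$. This is the constant term
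of
\begin{equation}
  \big(f_1^{j-1}f_2^{\alpha-j}\big)\cdot\big(f_2h\big)\qquad\text{in the ring}\quad\mathcal R=\F_4[\tau]/(\tau^m-1).
\end{equation}
The roots of $f_1$ and $f_2$ are $\omega^2$ and $\omega$. As they differ, the $\alpha$ polynomials
$f_1^{j-1}f_2^{\alpha-j}$ are linearly independent. Their degree is $\alpha-1<m$, so they stay independent in
$\mathcal R$. Since $\omega^m\ne1$, the element $f_2$ is invertible in $\mathcal R$, and $f_2h$ runs through the whole
ring. The constant term of a product is a non-degenerate bilinear form on $\mathcal R$. It follows that the increments of
$c_1,\dots,c_\alpha$ can be prescribed freely, and we have transitivity also in this direction.

\subsection{Absence of shorter gliders}

Let $\alpha\le m$, and let $O\ne0$ solve \eqref{glider} for either direction. By \eqref{elements} the set of pairs with
$O_{\bx,\bu}\ne0$ is invariant under the simultaneous action of the transitive group. If $O$ is not diagonal, there are
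therefore configurations $\bu,\bu'\ne0$ with $O_{0,\bu}\ne0$ and $O_{\bu',0}\ne0$.

Let $\gamma_0$ be the permutation caused by a particle entering in the zero state, and let $p$ be its order. It fixes the
zero configuration, which collects the phase $\alpha\theta$. Any other configuration collects $\nu\theta$ with an integer
$\nu<\alpha$. Iterating \eqref{elements} $p$ times for the two matrix elements, we get
\begin{equation}
  \Lambda^p=e^{-i\nu_1\theta}\qquad\text{and}\qquad\Lambda^p=e^{i\nu_2\theta}
\end{equation}
with positive integers $\nu_1,\nu_2$. This contradicts the irrationality of $\theta/\pi$.

So $O$ is diagonal, and transitivity gives $O_{0,0}\ne0$. Then \eqref{elements} applied with $\gamma_0$ shows that
$\Lambda=1$. Using transitivity once more we see that $O$ is a multiple of the identity. We have proven:

\begin{prop}
  \label{p:nonlin}
  For every $m\ge1$ not divisible by 3, the gate \eqref{gate2} with its single phase is dual unitary, it has $N=12m+4$,
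  and
  \[
    k(U)=m+1=\frac{N+8}{12}.
  \]
\end{prop}

\section{Controlled unitaries}
\label{sec:contr}

Light cone correlations probe the two directions separately, so it is meaningful to study the right moving gliders alone.
In this Section we do so for controlled unitaries. These gates always have some one-site gliders, thus the results below
are not statements about $k(U)$.

\subsection{Ranges beyond any power of $N$}

Let $N\ge2$, let $\beta$ be a permutation of $\{1,\dots,N\}$ of order $\ell$, and take the DU gate
\begin{equation}
  V=\sum_{s=1}^NW_s\otimes\ket{\beta(s)}\bra s,\qquad W_s\in SU(N).
\end{equation}
We require that the $W_s$ generate a dense subgroup of $SU(N)$, and that the numbers $|\Tr W_s|$ are distinct. Both
conditions hold for almost every choice, the first one by a theorem of Auerbach \cite{auerbach}. Equation \eqref{glider}
becomes
\begin{equation}
  G_s^\dagger OG_s=\Lambda O\quad\text{for all }s,\qquad
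  G_s=W_s\otimes W_{\beta(s)}\otimes\dots\otimes W_{\beta^{\alpha-1}(s)} .
\end{equation}
For $\alpha=\ell+1$ the first and the last factors of $G_s$ agree, so the exchange of these two right movers is a glider.

Let $\alpha\le\ell$, and let $H$ be the closed subgroup of $PSU(N)^\alpha$ generated by the $G_s$. It projects onto each
factor. The group $PSU(N)$ is simple, so by Goursat's lemma the projection of $H$ to two factors $i\ne j$ is either onto,
or it is the graph of a continuous automorphism. Such an automorphism is inner, possibly combined with complex
conjugation, and it preserves $|\Tr W|$. A graph would thus force $\beta^i=\beta^j$, which is impossible for
$0<|i-j|<\ell$.

We finish with a standard commutator argument. Fix $i$, and for each $j\ne i$ choose an element of $H$ which is trivial in
the factor $j$ and arbitrary in the factor $i$. The iterated commutator of these elements is trivial outside the factor
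$i$. Such commutators generate the whole factor $i$, because $PSU(N)$ equals its commutator subgroup. Hence
$H=PSU(N)^\alpha$. The operator $O$ spans a one dimensional representation of this group, which must be trivial. So $O$
commutes with all product unitaries, and it is a multiple of the identity.

The largest possible order $\ell(N)$ of $\beta$ satisfies $\ln\ell(N)\sim\sqrt{N\ln N}$ \cite{landau}. We conclude:

\begin{prop}
  For every $N\ge2$ there is a DU gate whose first right moving glider has the range
  $\ell(N)+1=\exp[(1+o(1))\sqrt{N\ln N}]$.
\end{prop}

\subsection{Undecidability at fixed $N$}

It was asked in \cite{BP} whether a circuit with gliders has further ones at longer range, independent of the products of
the short ones. We show that this cannot be answered by an algorithm. We use two known results.

First, let $\mathbb W$ be the monoid of binary words. Given 13 distinct elements of $\mathbb W\times\mathbb W$, it is
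undecidable whether two different sequences of them have the same product. If such sequences exist, they can be chosen to
have equal length \cite{cassaigne}. Second, two rotations by the same angle about perpendicular axes generate a free
group, provided that the cosine of the angle is rational and different from $0,\pm\frac12,\pm1$ \cite{swierczkowski}. The
matrices
\begin{equation}
  \frac15\begin{pmatrix}3+4i&0\\0&3-4i\end{pmatrix},\qquad \frac15\begin{pmatrix}3&4\\-4&3\end{pmatrix}
\end{equation}
represent such rotations, with cosine $-7/25$. They define an injective homomorphism $\phi:\mathbb W\to SU(2)$. This way
of encoding words is taken from the study of matrix semigroups \cite{bell}.

Given the pairs of words $(s_y,\tilde s_y)$, $y=1,\dots,13$, we define a DU gate with $N=13$ by
\begin{equation}
  V=\sum_y\ket y\bra y\otimes W_y,\qquad W_y=\phi(s_y)\oplus\phi(\tilde s_y)\oplus1_9 .
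\end{equation}
With $W_\bx=W_{x_\alpha}\cdots W_{x_1}$ we find
\begin{equation}
  t^+_\alpha\big(\ket\bx\bra\bu\big)=\frac1N\Tr\big(W_\bx^\dagger W_\bu\big)\,\ket\bx\bra\bu .
\end{equation}
The eigenvalue is unimodular precisely if $W_\bx$ and $W_\bu$ are proportional. Because of the identity block this means
$W_\bx=W_\bu$, that is, the two sequences have the same product in $\mathbb W\times\mathbb W$. At range one only the
diagonal operators qualify, and their products span the diagonal operators of every range. A further glider exists if and
only if two different sequences have the same product.

\begin{prop}
  For DU gates with $N=13$ and entries in $\mathbb Q(i)$, it is undecidable whether every right moving glider is a linear
  combination of products of one-site right moving gliders and identity operators.
\end{prop}

In particular, no computable function of the gate bounds the range of the first new glider. Otherwise finitely many
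transfer matrices would settle the question.

\section{Discussion}

We have shown that no test of fixed range certifies the ergodicity of all DU circuits. This remains so for perfect
tensors, and even if all diamonds up to a prescribed size are perfect. The hidden charges are numerous: by Proposition
\ref{p:perfect} their number grows as $q^{2\alpha}$, with a rate that does not depend on how late they start. For linear
and Clifford gates a range logarithmic in $N$ does suffice, whereas Proposition \ref{p:nonlin} shows that general gates
require at least a range proportional to $N$.

Several questions remain open. In Propositions \ref{p:perfect} and \ref{p:nonlin} the local dimension grows with $k(U)$,
and we do not know whether the finite values of $k(U)$ are bounded at fixed $N$. Our undecidability result concerns
additional gliders, and it does not settle whether the existence of a first glider is decidable. It would also be
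interesting to know whether $k(U)$ can grow faster than linearly in $N$, and how fast it can grow for non-linear perfect
gates. Finally, we have not determined whether the $N=3$ models of \cite{BP} are explained by a chain of local
conservation laws of the kind used here.

\appendix

\section{The range of gliders in linear and Clifford circuits}
\label{sec:app}

\subsection{Polynomial null vectors}

Let $M$ be an invertible matrix of the form \eqref{M}, with blocks of size $d\times d$ over a finite field. Over the
algebraic closure we consider the pencil in the variable $\mu$
\begin{equation}
  P_\lambda(\mu)=\begin{pmatrix}A-\lambda&B\\C&D-\mu\end{pmatrix}.
\end{equation}
The space $K$ is the largest $\sA$-invariant subspace of $\ker\sC$. It is non-zero if and only if, over the algebraic
closure, $\ker\sC$ contains an eigenvector $(y_1,\dots,y_\alpha)$ of $\sA$. For the eigenvalue $\lambda$ this means
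\begin{equation}
  \label{eig}
  Ay_j+Ba_{j-1}=\lambda y_j,\qquad Cy_j+Da_{j-1}=a_j,\qquad a_0=a_\alpha=0 .
\end{equation}
Put $y(\mu)=\sum_jy_j\mu^{\alpha-j}$ and $a(\mu)=\sum_ja_{j-1}\mu^{\alpha-j}$. Then \eqref{eig} says that
$(y(\mu),a(\mu))$ is a right null vector of $P_\lambda(\mu)$.

Conversely, take a non-zero polynomial null vector of degree at most $\alpha-1$. The second block row reads
$\mu a=Cy+Da$. It shows that $y\ne0$ and that $a$ has degree at most $\alpha-2$. The coefficients therefore solve
\eqref{eig}. So $K\ne0$ at range $\alpha$ if and only if some $P_\lambda$ has a non-zero right null vector of degree less
than $\alpha$.

The transpose of the row built from $M$ is the row built from $M^T$, with the sites in reverse order. Hence the same
statement holds for $\tilde K$ and the left null vectors. By \eqref{count}, a linear DU map has a right moving glider if
and only if the determinant \eqref{Delta} vanishes identically in $\mu$ for some $\lambda$. For the left moving gliders
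the roles of $\lambda$ and $\mu$ are exchanged.

We use Kronecker's canonical form of matrix pencils \cite{gantmacher}. If the determinant of a square pencil $E+\mu G$
vanishes identically, its canonical form contains a block of size $\varepsilon\times(\varepsilon+1)$ and a block of size
$(\eta+1)\times\eta$, with $\varepsilon,\eta\ge0$. These blocks provide a right null vector of degree $\varepsilon$ and a
left null vector of degree $\eta$, and they contribute $\varepsilon$ and $\eta$ to the rank of $G$. For $P_\lambda$ this
rank is $d$, so
\begin{equation}
  \label{kron}
  \varepsilon+\eta\le d .
\end{equation}

\subsection{Linear maps}

Here $d=n$. If there is a right moving glider, then some $P_\lambda$ is singular. We get $K\ne0$ at range $\varepsilon+1$
and $\tilde K\ne0$ at range $\eta+1$. By \eqref{count} either of them gives a glider. The left movers are treated in the
same way, and \eqref{kron} yields:

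\begin{prop}
  A linear DU map on $\F_q^n$ has either $k(U)=\infty$ or $k(U)\le n/2+1$.
\end{prop}

\subsection{Clifford gates}

Let each site consist of $n$ qudits of prime dimension $p$, and let $V$ be a Clifford gate. Up to phases, the map
$O\mapsto V^\dagger OV$ acts on the labels of the Weyl operators by a matrix $M$ of the form \eqref{M} over $\F_p$, with
$d=2n$. It satisfies $M^TJM=J$, where the symplectic form $J$ is block diagonal with respect to the two sites.

Conjugation by $T_\alpha$ acts on the labels as the row built from $M$, traversed from site $\alpha$ to site 1. A Weyl
operator survives all powers of $t^+_\alpha$ precisely if its label lies in $K$. On $K$ the matrix $\sA$ is injective,
because the row is invertible. Hence $g^+_\alpha=|K|-1$.

If there is a glider, then $P_\lambda$ is singular for some $\lambda\ne0$, and $\varepsilon+\eta\le2n$. The right null
vector gives a glider of range $\varepsilon+1$. We show that the left null vector $\psi$ gives one of range $\eta+1$. Put
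$\Gamma=\operatorname{diag}(\lambda,\mu)$, so that $M^T\psi=\Gamma\psi$. The matrix $\Gamma$ commutes with $J$, and
$M^T=JM^{-1}J^{-1}$. Therefore $\psi'=\Gamma J^{-1}\psi$ satisfies
\begin{equation}
  M\psi'=\Gamma^{-1}\psi' .
\end{equation}
As above, the second block of $\psi$ has degree less than $\eta$, so $\psi'$ has degree at most $\eta$. Then
$\mu^\eta\psi'(1/\mu)$ is a non-zero polynomial right null vector of $P_{1/\lambda}(\mu)$, of degree at most $\eta$. This
is the required glider, and $\min(\varepsilon,\eta)\le n$ gives:

\begin{prop}
  A Clifford DU gate with $N=p^n$ has either $k(U)=\infty$ or $k(U)\le n+1$.
\end{prop}

\end{document}
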